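\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheoremstyle{para}{}{}{\normalfont}{}{\bfseries}{}{5pt}{(\thmnumber{#2})}
\theoremstyle{para}
\newtheorem{para}[equation]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oT}{\overline{T}}
\newcommand{\MB}{M_{\mathrm{B}}}
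\newcommand{\MD}{M_{\mathrm{Dol}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{On the geometric P=W conjecture in rank one and in genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mauri, Mazzon and Stevenson: the geometric P=W conjecture holds in rank one, and for $\GL_n$ and $\SL_n$ in genus one. The proof treats these cases together, and applies directly to every compactification and every evaluation map allowed in the conjecture. It uses neither the minimal model program nor weak factorisation.
\end{abstract}

\maketitle

\section{Introduction}

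Let $X$ be a complex affine variety, compactified by a divisor with mild singularities. The pattern in which the components of this divisor meet is recorded by the \emph{dual boundary complex} $\cD$. By measuring how close a point is to each component, one obtains an \emph{evaluation map} from a neighbourhood of infinity in $X$ to $\cD$.

In this paper we compute the complex and the map when $X$ is a finite quotient of an algebraic torus, and we apply the result to character varieties.

\subsection{The geometric P=W conjecture}
Fix a compact Riemann surface $C$ of genus $g$, and let $G$ be $\GL_n$ or $\SL_n$. Non-abelian Hodge theory gives a homeomorphism $\Psi$ from the moduli space $\MD(C,G)$ of Higgs bundles of degree zero to the character variety $\MB(C,G)$. Katzarkov, Noll, Pandit and Simpson \cite{KNPS15} predicted that $\Psi$ matches, up to homotopy, the evaluation map of $\MB$ with the map from $\MD$ to the sphere of directions in the Hitchin base. Mauri, Mazzon and Stevenson extended the statement to singular character varieties by means of divisorial log terminal (dlt) compactifications; see Conjecture~\ref{conj}. Our aim is a simpler proof of their main theorem \cite[Theorem B]{MMS22}.

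\begin{introthm}[Theorem \ref{thm:PW}]\label{A}
If $n=1$ or $g=1$, then $\MB(C,G)$ satisfies the geometric P=W conjecture.
\end{introthm}

\subsection{Finite quotients of tori}
In these cases $\MB$ has the form $X=T/W$, where $T$ is a torus with cocharacter lattice $L$, and $W$ is a finite subgroup of $\SL(L)$. The Hitchin map becomes the map $\Log\colon T/W\to L_\R/W$ of logarithmic absolute values. Let $S\subset L_\R$ be an invariant sphere, and write $\ell(x)\in S/W$ for the direction of $\Log x$. We call a dlt compactification \emph{simplicial} if its dual complex is a simplicial complex, as the conjecture requires.

\begin{introthm}[Theorem \ref{thm:toric}]\label{B}
There is a toric compactification $\oT$ of $T$ such that $\oT/W$ is a simplicial dlt log Calabi--Yau compactification of $X$. Its dual complex is $S/W$, and its evaluation maps are homotopic to $\ell$ near infinity.
\end{introthm}

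The reason is that, after barycentric subdivision of the fan, $W$ acts freely at the general point of every toric stratum. The quotient is then already dlt. This settles the conjecture for one compactification. The next result settles it for all of them.

\begin{introthm}[Theorem \ref{thm:all}]\label{C}
For every simplicial dlt compactification of $X$, there is a homotopy equivalence $r\colon S/W\to\cD$ such that every evaluation map is homotopic to $r\circ\ell$ near infinity.
\end{introthm}

We prove Theorem~\ref{C} without ever comparing two compactifications. The space of semivaluations at infinity on $T$ deforms onto $S$ by the formula
\[
v^s(f)=\min_\alpha\big(v(\partial^\alpha f)+|\alpha|s\big),
\]
which is an explicit form of a retraction of Berkovich. Since the evaluation map extends continuously to semivaluations, this deformation yields the homotopy to $r\circ \ell$. Since $\cD$ consists of valuations and contains $S/W$, the same deformation shows that $r$ is a homotopy equivalence.

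\subsection{Comparison with earlier proofs}
In genus one, the proof in \cite{MMS22} produces dlt compactifications by the minimal model program (MMP). It computes their dual complex through a theorem on quotients of log canonical pairs, which relies on the equivariant MMP and on weak factorisation. It then constructs a further compactification, on which the evaluation map can be compared with a moment map.

The theorem has since been generalised to abelian varieties \cite{BKU23}, to varieties with nilpotent fundamental group \cite{BFG26}, and by Huang and Su to all curves \cite{HS26a,HS26b,HS26c}. The results closest to ours are \cite[Theorem C]{BFG26}, which is obtained from finite quotients of toric varieties and is stated for one dlt model, and \cite[Proposition 4.1]{HS26b}, which treats genus one by a direct computation. Theorem~\ref{B} may well overlap with their arguments, and we claim no priority for it.

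To pass from one compactification to all the others, both \cite[Appendix A]{MMS22} and \cite[\S 2.1]{HS26c} construct a common dlt model by the MMP and invoke \cite[Theorem 28]{dFKX17}, itself proved by the MMP. Theorem~\ref{C} removes these inputs. What we quote instead is the existence of invariant smooth projective fans, the basic facts on dlt pairs and valuations listed in \S\ref{sec:prelim}, and the standard description of the moduli spaces. The origin of each idea is given in Remark~\ref{rmk:other}.

\subsection{The PL type of the dual complex}
The toric model also gives a short proof of \cite[Theorems D and E]{MMS22}. This complement is not needed for Theorem~\ref{A}, and it quotes two general theorems on PL structures.

\begin{introthm}[Theorem \ref{thm:PL}]\label{D}
If $g=1$, then $\MB(C,G)$ has a dlt log Calabi--Yau compactification. The dual complex of any such compactification is PL-homeomorphic to $\mathbb{S}^{2n-1}$ for $\GL_n$, and to $\mathbb{S}^{2n-3}$ for $\SL_n$.
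\end{introthm}

\subsection{Structure of the paper}
Definitions and standard facts are collected in \S\ref{sec:prelim}. Theorems~\ref{B} and~\ref{C} are proved in \S\ref{sec:tori}, independently of each other. We deduce Theorems~\ref{A} and~\ref{D} in \S\ref{sec:PW}.

\section{Preliminaries: dual complexes, evaluation maps, and valuations}\label{sec:prelim}

\begin{para}
We work over $\C$. Let $\oX$ be a normal projective variety, and let $D=\sum_{i\in I}D_i$ be a reduced divisor with $K_{\oX}+D$ $\Q$-Cartier. A prime divisor $E$ on a normal birational model $\mu\colon X'\to\oX$ has \textbf{log discrepancy}
\[
A_D(E)\coloneqq 1+\ord_E\big(K_{X'}-\mu^*(K_{\oX}+D)\big).
\]
The pair $(\oX,D)$ is a \textbf{dlt compactification} of $X=\oX\setminus D$ if $A_D\geq0$, and if the pair has simple normal crossings (snc) at the generic point of the centre of each $E$ with $A_D(E)=0$. These centres are then exactly the \textbf{strata}, i.e.\ the irreducible components of the sets $D_J\coloneqq\bigcap_{i\in J}D_i$ with $\emptyset\neq J\subseteq I$; see \cite[Theorem 4.16]{Kol13}. The compactification is \textbf{log Calabi--Yau} (logCY) if $K_{\oX}+D\sim_\Q0$.

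It is \textbf{simplicial} if every non-empty $D_J$ is irreducible. In that case its \textbf{dual complex} is
\[
\cD\coloneqq\Big\{y\in\R^I_{\geq0}\colon \textstyle\sum_i y_i=1,\ D_{\operatorname{supp}(y)}\neq\emptyset\Big\}.
\]
For non-zero $y\in\R^I_{\geq0}$ we write $[y]\coloneqq y/\sum_i y_i$. For $c\in\R$ we denote by $(y-c)_+$ the vector with entries $\max(y_i-c,0)$.
\end{para}

\begin{para}
\textbf{Near infinity} means outside a compact subset, in the classical topology. Given a simplicial dlt compactification, choose open sets $U_i\supseteq D_i$ in $\oX$ such that $\bigcap_{i\in J}U_i$ is empty whenever $D_J$ is. A partition of unity on $X\cap\bigcup_iU_i$ subordinate to the $U_i$ defines a map $ev$ to $\cD$, called an \textbf{evaluation map}. The further conditions imposed on these choices in \cite[\S 4.2]{MMS22} will not be needed.

By a \textbf{height} we mean a proper continuous map $\lambda\colon X\to\R^I_{\geq0}$ such that each $\lambda_i$ is bounded outside every neighbourhood of $D_i$.
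\end{para}

\begin{lemma}\label{lem:height}
Let $ev$ be an evaluation map and $\lambda$ be a height. For $c\gg0$, the map $[(\lambda-c)_+]$ is defined near infinity, takes values in $\cD$, and is homotopic to $ev$ near infinity.
\end{lemma}

\begin{proof}
Choose $c>0$ with $\lambda_i\leq c$ on $X\setminus U_i$ for all $i$. The vector $(\lambda-c)_+$ is non-zero near infinity because $\lambda$ is proper. Both maps send $x$ into the simplex of $\cD$ with vertices $\{i\colon x\in U_i\}$, so we may interpolate linearly.
\end{proof}

\begin{para}\label{para:monomial}
Let $y\in\cD$ have support $J$. At the generic point of $D_J$, expand regular functions as power series in local equations $t_i$ of the $D_i$, $i\in J$. Taking the least weight of a monomial that occurs, where $t_i$ has weight $y_i$, defines the \textbf{monomial valuation} $\val_y$ of $\C(X)$. Its value on the ideal sheaf $\cI_{D_i}$ is $y_i$, for all $i\in I$. The following facts are in \cite[\S\S3--5]{JM12}, applied to the snc locus of $(\oX,D)$.
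\begin{itemize}
\item[(M1)] For $f\in\C(X)^*$, the function $y\mapsto\val_y(f)$ is continuous on $\cD$.
\item[(M2)] If $A_D(E)=0$, then $\ord_E$ is a positive multiple of some $\val_y$.
\end{itemize}
\end{para}

\begin{para}\label{para:galois}
Let $K'/K$ be a finite Galois extension of function fields. Each real valuation of $K$ extends to $K'$, and its extensions form one Galois orbit \cite[\S 8]{Bou}. A valuation of $K'$ is divisorial if and only if its restriction to $K$ is. If $\ord_{E'}|_K=k\cdot\ord_E$, then every non-zero rational form $\omega$ of top degree defined over $K$ satisfies the Hurwitz formula (see the proof of \cite[Proposition 5.20]{KM98})
\begin{equation}\label{eq:hurwitz}
1+\ord_{E'}\omega=k\,(1+\ord_E\omega).
\end{equation}
\end{para}

\section{Dual complex of finite quotients of tori}\label{sec:tori}

\subsection{The logarithm and the volume form}\label{sec:setting}
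Let $L$ be a lattice of rank $N\geq1$, and let $W\subset\SL(L)$ be a finite group. Set
\[
T\coloneqq L\otimes\C^*,\qquad R\coloneqq\C[T]=\C[z_1^{\pm1},\dots,z_N^{\pm1}],\qquad X\coloneqq T/W=\operatorname{Spec}R^W.
\]
Fix a $W$-invariant Euclidean norm on $L_\R$, with unit sphere $S$. The map
\[
\Log\colon T\to L_\R,\qquad \Log x\coloneqq\big(-\log|z_1(x)|,\dots,-\log|z_N(x)|\big),
\]
is proper and $W$-equivariant. Hence $\ell\coloneqq\Log/|\Log|$ is a map to $S/W$, defined near infinity in $X$.

As $W\subset\SL(L)$, the form $\omega\coloneqq d\log z_1\wedge\dots\wedge d\log z_N$ descends to $X$. For a prime divisor $E$ on a normal birational model of $X$ or of $T$, put
\[
a(E)\coloneqq1+\ord_E\omega\in\Z.
\]
On a toric variety with torus $T$, the divisor of $\omega$ is minus the toric boundary. So for divisors over $T$, the function $a$ is the log discrepancy of any smooth toric compactification: it is non-negative, it vanishes on toric divisors, and it equals $1$ on divisors in $T$. By \eqref{eq:hurwitz}, $a$ is non-negative also over $X$, and equals $1$ on divisors in $X$. Thus, for every normal compactification $\oX$ of $X$ by a reduced divisor $D$,
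\begin{equation}\label{eq:B}
B\coloneqq\dv(\omega)+D=\sum_i a(D_i)D_i\geq0,\qquad\text{and}\qquad A_D(E)=a(E)-\ord_E B\ \text{ if $B$ is $\Q$-Cartier.}
\end{equation}

\subsection{A toric compactification}
There is a smooth projective $W$-invariant fan in $L_\R$; see \cite[Th\'eor\`eme 1]{CHS05}. Recall that the barycentric subdivision of such a fan has one ray for each non-zero cone, spanned by the sum of its primitive generators, and one cone for each chain of non-zero cones. It is obtained by blowing up strata, so it is again smooth, projective and invariant. Let $\Sigma$ be the \emph{second} barycentric subdivision, and let $\oT$ be its toric variety.

\begin{theorem}[Theorem \ref{B}]\label{thm:toric}
The quotient $\oX\coloneqq\oT/W$, with its reduced boundary $D$, is a simplicial dlt logCY compactification of $X$. There is a homeomorphism $r\colon S/W\to\cD$, induced by a semialgebraic map on $S$, such that every evaluation map is homotopic to $r\circ\ell$ near infinity.
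\end{theorem}

\begin{proof}
The components of $D$ are indexed by the set $I$ of $W$-orbits of rays of $\Sigma$. Call \emph{type} of a cone the set $J\subseteq I$ of the orbits of its rays. Then:
\begin{itemize}
\item[(F1)] distinct rays of a cone lie in distinct orbits;
\item[(F2)] cones of the same type are $W$-conjugate.
\end{itemize}
Indeed, (F1) holds after any barycentric subdivision, since the members of a chain have distinct dimensions. For (F2), take two chains of cones of the first subdivision whose corresponding members are conjugate. We may assume that their largest members are equal. By (F1), conjugate faces of a cone are equal, so the two chains coincide.

\step{Step 1. The pair is dlt and logCY.}
Let $w\in W$ fix the torus orbit $O_\sigma$ of a cone $\sigma$ pointwise. Then $w\sigma=\sigma$, so by (F1) $w$ is the identity on $L_\sigma\coloneqq L\cap\R\sigma$. It is also the identity on $L/L_\sigma$, the cocharacter lattice of $O_\sigma$. Thus $w$ is unipotent of finite order, and $w=1$. It follows that $q\colon\oT\to\oX$ is \'etale at the general point of every stratum. Moreover, each $q^{-1}(D_i)$ is a disjoint union of toric divisors by (F1). Hence $(\oX,D)$ is snc at the generic point of the image of every stratum of $\oT$.

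By \eqref{eq:hurwitz} we have $a(D_i)=0$, so \eqref{eq:B} gives $K_{\oX}+D\sim0$ and $A_D=a\geq0$. If $a(E)=0$, then a divisor $E'$ above $E$ has $a(E')=0$. The centre of $E'$ is therefore a stratum of $\oT$, and the centre of $E$ is its image. So $(\oX,D)$ is dlt.

\step{Step 2. The dual complex.}
The set $q^{-1}(D_J)$ is the union of the closures of the $O_\sigma$ with $\sigma$ of type $J$. By (F2), $D_J$ is irreducible or empty. Let $h\colon L_\R\to\R^I_{\geq0}$ be the map which is linear on each cone of $\Sigma$, and sends the primitive generator of each ray in the orbit $i$ to the $i$-th basis vector. By (F1), $h$ maps a cone of type $J$ bijectively onto $\R^J_{\geq0}$. By (F2), its fibres are the $W$-orbits. So $u\mapsto[h(u)]$ induces a homeomorphism $r\colon S/W\to\cD$.

\step{Step 3. The evaluation map.}
We claim that the proper map $\lambda\coloneqq h\circ\Log$ is a height. A maximal cone $\sigma$ gives a chart $\C^N\subset\oT$, with coordinates $z_\rho$ indexed by its rays, and $\Log^{-1}(\sigma)$ lies in the closed unit polydisc of this chart. On $\Log^{-1}(\sigma)$ we have $\lambda_i=-\log|z_\rho|$ if $\sigma$ has a ray $\rho$ in the orbit $i$, and $\lambda_i=0$ otherwise. The claim follows, since the polydisc is compact and $q$ maps $\{z_\rho=0\}$ into $D_i$.

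By Lemma~\ref{lem:height}, $ev$ is homotopic near infinity to $[(\lambda-c)_+]$. Letting $c$ decrease to $0$, we reach $[\lambda]=r\circ\ell$. The homotopy stays in $\cD$, because the support of $(\lambda-c)_+$ is contained in that of $\lambda$.
\end{proof}

\subsection{Arbitrary compactifications}
A \textbf{semivaluation} is a function $v\colon R\to(-\infty,\infty]$ with
\[
v(ff')=v(f)+v(f'),\qquad v(f+f')\geq\min(v(f),v(f')),\qquad v|_{\C^*}=0,\qquad v(0)=\infty.
\]
Put $\trop v\coloneqq(v(z_1),\dots,v(z_N))\in L_\R$. For $u\in L_\R$, the \textbf{Gauss valuation}
\[
\gamma_u\Big(\sum_m c_mz^m\Big)\coloneqq\min\{\langle m,u\rangle\colon c_m\neq0\}
\]
has $\trop\gamma_u=u$, and every semivaluation satisfies $v\geq\gamma_{\trop v}$. Let $\cV$ be the set of semivaluations with $\trop v\in S$, with the topology of pointwise convergence and the natural action of $W$. It is compact, since it is defined by closed conditions and each $v(f)$ is bounded below on it.

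Write $\partial_j\coloneqq z_j\,\partial/\partial z_j$. For $v\in\cV$ and $s\in[0,\infty]$, with the convention $0\cdot\infty=0$, set
\begin{equation}\label{eq:flow}
v^s(f)\coloneqq\min_{\alpha\in\N^N}\big(v(\partial^\alpha f)+|\alpha|s\big).
\end{equation}

\begin{lemma}\label{lem:flow}
Formula \eqref{eq:flow} defines a continuous $W$-equivariant map $\cV\times[0,\infty]\to\cV$, with $v^\infty=v$ and $v^0=\gamma_{\trop v}$.
\end{lemma}

\begin{proof}
Let $f\neq0$ have $d$ terms. We have $\partial^\alpha z^m=m^\alpha z^m$, and any function on a set of $d$ points is the restriction of a polynomial of degree $<d$. So the $\partial^\alpha f$ with $|\alpha|<d$ span the same vector space as the monomials of $f$, and this space contains all the other $\partial^\alpha f$. Hence the minimum in \eqref{eq:flow} may be taken over $|\alpha|<d$. This proves continuity, and the equalities $v^0=\gamma_{\trop v}$ and $\trop v^s=\trop v$. Clearly $v^\infty=v$. Equivariance holds because $W$ preserves the span of the operators $\partial^\alpha$ of each given order.

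The only axiom of a semivaluation that needs proof is multiplicativity, for $s<\infty$ and $f,f'\neq0$. The Leibniz rule gives $v^s(ff')\geq v^s(f)+v^s(f')$. Let $\alpha$ and $\beta$ be the lexicographically least indices attaining the minimum for $f$ and $f'$. In the Leibniz expansion of $\partial^{\alpha+\beta}(ff')$, the value of $v$ on the term $\binom{\alpha+\beta}{\alpha}\partial^\alpha f\,\partial^\beta f'$ is strictly smaller than on any other term. This gives equality.
\end{proof}

\begin{theorem}[Theorem \ref{C}]\label{thm:all}
Let $(\oX,D)$ be any simplicial dlt compactification of $X$. There is a homotopy equivalence $r\colon S/W\to\cD$ such that every evaluation map $ev$ is homotopic to $r\circ\ell$ near infinity.
\end{theorem}

\begin{proof}
The homotopy is constructed in Steps 1 and 2, and a homotopy inverse of $r$ in Steps 3 and~4.

\step{Step 1. One formula for points and for semivaluations.}
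Choose a line bundle $H$ on $\oX$ and a finite set $F$ of sections generating $H$, with subsets $F_i\subseteq F$ generating $\cI_{D_i}\otimes H$. Since $\operatorname{Pic}T=0$, we may trivialise the pull-back of $H$ to $T$ and regard these sections as elements of $R$. Each $F_i$ generates the unit ideal of $R$. Thus
\[
\lambda_i(v)\coloneqq\min_{f\in F_i}v(f)-\min_{f\in F}v(f)
\]
is a non-negative real number, both for $v\in\cV$ and for the function $v\colon f\mapsto-\log|f(x)|$ attached to a point $x\in T$.

For points we obtain $\lambda_i(x)=\log\big(\max_F|f(x)|/\max_{F_i}|f(x)|\big)$. This expression defines a continuous function $\oX\to[0,\infty]$, infinite exactly on $D_i$. So $\lambda$ is a height on $X$. Fix $c$ as in Lemma~\ref{lem:height}.

A semivaluation $v\in\cV$, restricted to $R^W$, is a valuation on the residue field of a point of $X$. By properness it has a centre $\xi\in\oX$. If $\xi$ were in $X$, then $v$ would be non-negative on $R^W$, hence on its integral extension $R$, and $\trop v$ would be zero. So $\xi\in D$. If $f_0\in F$ generates $H$ at $\xi$, then $\min_Fv=v(f_0)$, and the $f/f_0$ with $f\in F_i$ generate $\cI_{D_i}$ at $\xi$. Therefore $\lambda_i(v)=v(\cI_{D_i})$. This number depends only on $v|_{R^W}$, and is positive exactly when $\xi\in D_i$. We get a continuous $W$-invariant map $e$, and from it the map $r$:
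\[
e\colon\cV\to\cD,\quad e(v)\coloneqq[\lambda(v)],\qquad\qquad r\colon S/W\to\cD,\quad r(u)\coloneqq e(\gamma_u).
\]

\step{Step 2. The maps $ev$ and $r\circ\ell$ are homotopic.}
Take $b\geq1$ so large that $(\lambda(x)-c)_+\neq0$ whenever $|\Log x|\geq b$. For such $x\in T$, put $\epsilon_x\coloneqq1/|\Log x|$ and $v_x(f)\coloneqq-\epsilon_x\log|f(x)|$. Consider the $W$-space
\[
Y\coloneqq\{(\epsilon_x,v_x)\colon|\Log x|\geq b\}\cup(\{0\}\times\cV)\ \subset\ [0,1]\times(-\infty,\infty]^R.
\]
It is closed. Indeed, a limit point $(\epsilon,v)$ with $\epsilon>0$ comes from a point of $T$, as $\Log$ is proper. A limit point with $\epsilon=0$ has $v\in\cV$, since $\trop v_x\in S$, $v_x(ff')=v_x(f)+v_x(f')$, and
\[
v_x(f+f')\geq\min(v_x(f),v_x(f'))-\epsilon_x\log2,\qquad v_x(\kappa)=-\epsilon_x\log|\kappa|\quad(\kappa\in\C).
\]
The same relations show that each $v(f)$ is bounded below on $Y$. So $Y$ is compact, and $Z\coloneqq Y/W$ is compact Hausdorff.

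We have two continuous maps $Z\to\cD$,
\[
\Theta_\infty(\epsilon,v)\coloneqq[(\lambda(v)-c\epsilon)_+],\qquad\Theta_0(\epsilon,v)\coloneqq r(\trop v).
\]
At $(\epsilon_x,v_x)$ their values are $[(\lambda(x)-c)_+]$ and $r(\ell(x))$. Over $\{\epsilon=0\}$ they are joined by the homotopy $\Theta_s(0,v)\coloneqq e(v^s)$, by Lemma~\ref{lem:flow}. Tietze's theorem extends these data to a continuous map $\Theta\colon Z\times[0,\infty]\to\R^I$. The polyhedron $\cD$ is a retract of an open set $\Omega\subseteq\R^I$, and by compactness $\Theta$ maps $\{\epsilon\leq\epsilon_0\}\times[0,\infty]$ into $\Omega$ for some $\epsilon_0>0$. Composing with the retraction, we obtain a homotopy near infinity between $[(\lambda-c)_+]$ and $r\circ\ell$. The first map is homotopic to $ev$ by the choice of $c$.

\step{Step 3. The dual complex lies in $\cV/W$.}
Let $\Sk\subseteq\cV$ be the set of $v$ whose restriction to $R^W$ is a positive multiple of some $\val_y$. As $\lambda_i(v)=v(\cI_{D_i})$, we must then have $y=e(v)$, and the factor must be $\sum_i\lambda_i(v)$. So $\Sk$ is cut out by the equations
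\[
v(f)=\Big(\sum_i\lambda_i(v)\Big)\val_{e(v)}(f),\qquad 0\neq f\in R^W,
\]
and it is closed by (M1).

We claim that $e$ induces a homeomorphism $\Sk/W\to\cD$. By compactness it suffices to prove bijectivity. Given $y\in\cD$, extend $\val_y$ to a valuation $v$ of $\C(T)$. As the centre of $\val_y$ is not in $X$, the valuation $v$ takes a negative value on $R$. So $\trop v\neq0$, and a positive multiple of $v$ lies in $\Sk$ and maps to $y$. Conversely, an element $v$ of $\Sk$ is a valuation of $\C(T)$, since $v^{-1}(\infty)$ is a prime of $R$ over the zero ideal of $R^W$. By \eqref{para:galois}, two elements of $\Sk$ over $y$ are conjugate up to a positive factor. This factor is $1$, because both have $|\trop v|=1$.

\step{Step 4. The map $r$ is a homotopy equivalence.}
If $u\in S$ spans a rational ray, then $\gamma_u$ is a positive multiple of $\ord_{E'}$ for a toric divisor $E'$. By \eqref{eq:hurwitz} and \eqref{eq:B}, the divisor $E$ below $E'$ satisfies
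\[
0\leq A_D(E)\leq a(E)=0.
\]
So $\gamma_u\in\Sk$ by (M2). Such $u$ are dense and $\Sk$ is closed, hence $\gamma_u\in\Sk$ for all $u\in S$.

Define $\tau\colon\cD\simeq\Sk/W\xrightarrow{\trop}S/W$. Since $\gamma_u\in\Sk$, we have $\tau\circ r=\mathrm{id}$. Finally, $(v,s)\mapsto e(v^s)$, restricted to $\Sk/W\simeq\cD$, is a homotopy from $r\circ\tau$ at $s=0$ to the identity at $s=\infty$.
\end{proof}

\begin{remark}[Relation to other work]\label{rmk:other}
Subdividing twice to make a quotient simplicial is classical \cite[Chapter III]{Bre72}. The interpolation in Lemma~\ref{lem:height} is as in \cite[Appendix A]{MMS22}, and truncated logarithms are used for the rank one case in \cite[\S1.5]{HS26c}. Lemma~\ref{lem:flow} is Berkovich's retraction of a torus onto its skeleton \cite[Chapter 6]{Ber90}, written in exponential coordinates. Thuillier \cite{Thu07} applied such retractions to dual complexes, and the introduction of \cite{MMS22} points out that his theory could give the homotopy type of $\cD$. The space $Y$ is a version of the Morgan--Shalen compactification \cite{MS84}; see also \cite{BJ17}. Huang and Su apply such logarithmic limits to the conjecture in higher genus \cite{HS26a,HS26b,HS26c}. Step 4 rests on the principle that the skeleton of a volume form lies in the skeleton of every model \cite{KS06,MN15}. Our contribution is to combine these ideas so that the single deformation \eqref{eq:flow} proves both halves of the conjecture, on whichever compactification is given.
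\end{remark}

\section{The geometric P=W conjecture in rank one and in genus one}\label{sec:PW}

\subsection{The Hitchin map as a logarithm}
Write $\MD$ and $\MB$ for the moduli spaces attached to $(C,G)$, with their reduced structure, and let $N$ be their complex dimension. If $N=0$ there is nothing at infinity, so we assume $N>0$. The \textbf{Hitchin map} $\chi\colon\MD\to\Lambda\simeq\C^{N/2}$ records the coefficients of the characteristic polynomial of the Higgs field.

Rescaling the Higgs field gives an action of $\R_{>0}$ on $\Lambda$ with positive weights. Let $\pi\colon\Lambda\setminus\{0\}\to\mathbb{S}^{N-1}$ be the projection to the unit sphere along its orbits. The unweighted radial projection would serve equally well, as both are homotopy inverse to the inclusion of the sphere.

\begin{conjecture}[Geometric P=W conjecture, {\cite[Conjecture 4.2.7]{MMS22}}]\label{conj}
The variety $\MB$ has a simplicial dlt compactification. For each such compactification and each evaluation map, there is a homotopy equivalence $\mathbb{S}^{N-1}\to\cD$ for which the square
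\[
\begin{tikzcd}
\MD\arrow[r,"\Psi"]\arrow[d,dashed,"\pi\circ\chi"']&\MB\arrow[d,dashed,"ev"]\\
\mathbb{S}^{N-1}\arrow[r]&\cD
\end{tikzcd}
\]
commutes up to homotopy near infinity.
\end{conjecture}

In \cite{MMS22} the homotopy is required on a semialgebraic deleted neighbourhood of the boundary of $\MD$, on which both maps are defined. Such a neighbourhood is the product of its link with an interval \cite{Dur83}, so it can be deformed within itself off any compact subset of $\MD$. The two formulations are therefore equivalent.

The next lemma is well known; compare \cite[\S7.4]{GX08} and \cite[\S\S4.4, 5.4]{MMS22}.

\begin{lemma}\label{lem:hitchin}
Suppose that $n=1$ or $g=1$. Then $\MB\simeq T/W$ for some $L$ and $W$ as in \S\ref{sec:setting}, and
\[
\chi=p\circ\Log\circ\Psi,
\]
where $p\colon L_\R\to\Lambda$ is an $\R_{>0}$-equivariant real polynomial map inducing a homeomorphism $L_\R/W\to\Lambda$.
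\end{lemma}

\begin{proof}
For $G=\GL_1$, take $L=H^1(C,\Z)$ and $W=1$, so that $\MB=H^1(C,\C^*)=T$. The map $\Psi$ sends $(\mathcal{L},\phi)$ to the monodromy of $\nabla+\phi+\overline\phi$, where $\nabla$ is the flat unitary connection on $\mathcal{L}$. The monodromy along a loop has absolute value $\exp(-\int(\phi+\overline\phi))$. So $\Log\Psi(\mathcal{L},\phi)$ is the class of $\phi+\overline\phi$ in $H^1(C,\R)$. With $\chi(\mathcal{L},\phi)=\phi$, we take for $p$ the Hodge isomorphism $H^1(C,\R)\to H^0(C,K_C)$, $u\mapsto u^{1,0}$.

Now let $g=1$ and $n\geq2$. Take $L=H^1(C,\Z)^n$ for $\GL_n$, and the sublattice of tuples with sum zero for $\SL_n$. The group $W=\mathfrak{S}_n$ acts faithfully by permuting the factors. It acts with determinant one, because $L$ is the sum of two copies of a $W$-lattice. Every semisimple representation of $\pi_1(C)=\Z^2$ is a sum of characters, and taking direct sums gives an isomorphism of varieties $T/W\simeq\MB$ \cite[Theorem 2.1]{Sik14}. As $\Psi$ respects direct sums \cite{Sim92}, a point with $\Log x=(u_1,\dots,u_n)$ corresponds to a Higgs bundle $\bigoplus_j(\mathcal{L}_j,u_j^{1,0})$. So we let $p(u)$ be the list of coefficients of $\prod_j(t-u_j^{1,0})$. Since $K_C$ is trivial, this is the map from $n$ unordered complex numbers to the monic polynomial having them as roots, which is a homeomorphism. For $\SL_n$ it is restricted to roots with sum zero.
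\end{proof}

\subsection{Proof of the conjecture}

\begin{theorem}[Theorem \ref{A}]\label{thm:PW}
Let $G$ be $\GL_n$ or $\SL_n$. Conjecture~\ref{conj} holds if $n=1$ or $g=1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hitchin}, we have $\MB\simeq T/W$, and $\pi\circ p$ induces a homeomorphism $j\colon S/W\to\mathbb{S}^{N-1}$ with $\pi\circ\chi=j\circ\ell\circ\Psi$. A simplicial dlt compactification exists by Theorem~\ref{thm:toric}. For any such compactification, Theorem~\ref{thm:all} gives a homotopy equivalence $r\colon S/W\to\cD$, and near infinity $ev\circ\Psi$ is homotopic to
\[
r\circ\ell\circ\Psi=(r\circ j^{-1})\circ\pi\circ\chi.\qedhere
\]
\end{proof}

\subsection{Log Calabi--Yau compactifications}
We end with the PL statement. Here the compactification need not be simplicial, and its dual complex has one simplex for each stratum. We quote two theorems. First, dlt compactifications with the same log discrepancy function have PL-homeomorphic dual complexes \cite[Proposition 11]{dFKX17}. Second, semialgebraically homeomorphic compact polyhedra are PL-homeomorphic \cite{SY84}.

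\begin{theorem}[Theorem \ref{D}]\label{thm:PL}
If $n=1$ or $g=1$, then $\MB$ has a dlt logCY compactification, and the dual complex of any such compactification is PL-homeomorphic to $\mathbb{S}^{N-1}$. For $g=1$, we have $N=2n$ if $G=\GL_n$, and $N=2n-2$ if $G=\SL_n$.
\end{theorem}

\begin{proof}
Existence is part of Theorem~\ref{thm:toric}, and $N$ is the rank of $L$. On any dlt logCY compactification, the divisor $B$ in \eqref{eq:B} is effective and $\Q$-linearly trivial. So $B=0$ and $A_D=a$, and it is enough to consider $\oT/W$. For this model, the graph of the homeomorphism $j\circ r^{-1}\colon\cD\to\mathbb{S}^{N-1}$ is the image of $S$ under the semialgebraic map $([h],\pi\circ p)$. Hence $\cD$ is semialgebraically homeomorphic to the round sphere, and so to the boundary of an $N$-simplex.
\end{proof}

\end{document}
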